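\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\title[The $q,t$-Kostka polynomials are asymptotically normal]{The two gradings of the $q,t$-Kostka polynomials\\ are asymptotically jointly normally distributed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sm}{\smallsetminus}
\allowdisplaybreaks
\begin{document}

\begin{abstract}
Thiel \cite{thiel} found a bivariate normal limit for the inversion number and the major index on words. Haglund's versions of these statistics generate the modified Macdonald polynomials, whose Schur coefficients are the $q,t$-Kostka polynomials $\tilde K_{\lambda\mu}(q,t)$. For arbitrary sequences of shapes $\lambda$ and $\mu$, we determine exactly when the coefficients of $\tilde K_{\lambda\mu}(q,t)$ tend to a bivariate normal distribution, and we compute the covariance matrix. The theorem also covers Haglund's $inv$ and $maj$ on fillings of any given content. When $\mu$ is a single row, it reduces to theorems of Canfield, Janson and Zeilberger \cite{canfield} and of Billey, Konvalinka and Swanson \cite{billey}. The main tool is a zero-free region for $\tilde K_{\lambda\mu}(q,t)$ that does not depend on $\lambda$.
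\end{abstract}
\maketitle

\section{Introduction}
Let $w_1\cdots w_n$ be a word in the positive integers. Its inversion number counts the pairs $i<j$ with $w_i>w_j$, and its major index adds up the positions $i$ with $w_i>w_{i+1}$. MacMahon \cite{macmahon} proved that, on the rearrangements of a given word, each has a $q$-multinomial coefficient as its generating function. Canfield, Janson and Zeilberger \cite{canfield} describe when this distribution is asymptotically normal. For the two statistics together, Baxter and Zeilberger \cite{baxter} obtain independent normal limits on permutations, and Thiel \cite{thiel} obtains a correlated normal limit on words with fixed letter proportions.

\medskip
The two statistics also appear together in the theory of Macdonald polynomials. Let $\mu$ be a partition of $n$ with $\ell$ parts, drawn with its longest row at the bottom. The cell $u=(i,j)$ in row $i$ and column $j$ has arm $a(u)=\mu_i-j$, leg $l(u)=\mu'_j-i$, coarm $a'(u)=j-1$ and coleg $l'(u)=i-1$. Read the cells row by row from the top, and from left to right in each row. Two cells \textit{attack} each other if they lie in the same row, or in consecutive rows with the upper one strictly further right. A \textit{filling} is a map $w$ from the cells to the positive integers, and a \textit{descent} is a cell whose entry exceeds the entry directly below it. Put
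\begin{align*}
inv(w)&=|\{(u,v)\text{ attacking}\mid u\text{ is read before }v,\ w(u)>w(v)\}|-\sum_{\text{descents }u}a(u),\\
maj(w)&=\sum_{\text{descents }u}(l(u)+1).
\end{align*}
For a single row, $inv$ is the usual inversion number, and for a single column, $maj$ is the usual major index. Haglund, Haiman and Loehr \cite[Theorem 2.2]{hhl} prove that the modified Macdonald polynomial is
\begin{equation}\label{hhl}
\tilde H_\mu=\sum_wq^{inv(w)}t^{maj(w)}x^w,\qquad x^w=\prod_ux_{w(u)}.
\end{equation}
The $q,t$-Kostka polynomials are defined by $\tilde H_\mu=\sum_\lambda\tilde K_{\lambda\mu}(q,t)s_\lambda$. By Haiman's theorem \cite{haiman} their coefficients are nonnegative integers, namely the multiplicities of the irreducible representation $\lambda$ of the symmetric group in the bigraded pieces of the Garsia--Haiman module of $\mu$.

\medskip
When $\mu=(n)$, $\tilde K_{\lambda\mu}$ enumerates the standard Young tableaux of shape $\lambda$ by major index. Billey, Konvalinka and Swanson \cite{billey} prove that this distribution is asymptotically normal exactly when the number of cells outside a longest row or column of $\lambda$ tends to infinity. Finer estimates are due to M\'eliot and Nikeghbali \cite{meliot}, and related results for cyclotomic generating functions to Th\"ale and Tuchel \cite{thale}. All of these start from product formulas, which are not available for general $\mu$. Garsia and Tesler \cite{garsia} give formulas for $\tilde K_{\lambda\mu}$ when the part of $\lambda$ outside its first row is fixed, and Do\l\k{e}ga \cite{dolega} suggests Haiman's modules as a setting in which to look for a central limit theorem. So we ask: for which $\lambda$ and $\mu$ are the coefficients of $\tilde K_{\lambda\mu}(q,t)$ asymptotically normally distributed?

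\section{The Main Result}
To treat words and Schur coefficients at once, let $\Lambda=(\lambda^1,\dots,\lambda^m)$ be a tuple of partitions of total size $n$. Using the Hall inner product, put
\[
s_\Lambda=s_{\lambda^1}\cdots s_{\lambda^m},\qquad f^\Lambda=\langle p_1^n,s_\Lambda\rangle,\qquad \tilde K_{\Lambda\mu}=\langle\tilde H_\mu,s_\Lambda\rangle .
\]
By Haiman's theorem there is a random vector $(X,Y)$ with
\[
\E(q^Xt^Y)=\tilde K_{\Lambda\mu}(q,t)/f^\Lambda .
\]
For $m=1$ its distribution is given by the coefficients of a $q,t$-Kostka polynomial. If every $\lambda^i$ is a single row, it is $(inv,maj)$ of a uniformly random filling with $|\lambda^i|$ entries equal to $i$.

A \textit{line} of $\Lambda$ is a row or column of one of the $\lambda^i$. Let $r$ be the length of a longest line, and let $k=n-r$. This is the \textit{aft} of \cite{billey}. Put
\[
A=\sum_{u\in\mu}a'(u)^2=\sum_{u\in\mu}a(u)^2,\qquad L=\sum_{u\in\mu}l'(u)^2=\sum_{u\in\mu}l(u)^2 .
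\]

\begin{theorem}\label{main}
Let $n\to\infty$ along any sequence of pairs $(\Lambda,\mu)$ such that $k\geq1$ and $\mu$ is neither a row nor a column. Then the covariance matrix $\Sigma$ of $(X,Y)$ is invertible for large $n$. The vector $\Sigma^{-1/2}(X-\E X,Y-\E Y)$ tends to the standard bivariate normal distribution if and only if, for every $\varepsilon>0$,
\begin{equation}\label{lind}
\sum_{u:\ a'(u)^2>\varepsilon kA/n}a'(u)^2=o(A)\qquad\text{and}\qquad\sum_{u:\ l'(u)^2>\varepsilon kL/n}l'(u)^2=o(L).
\end{equation}
Moreover, $X$ alone is asymptotically normal if and only if the first condition holds, and this remains true when $\mu$ is a row. The same goes for $Y$, the second condition, and columns.
\end{theorem}

If $k/n$ stays away from $0$, then \eqref{lind} just says that $A,L\to\infty$. If $\mu_1,\ell\to\infty$ and $\mu_1\ell=O(n)$, as for squares and staircases, it just says that $k\to\infty$.

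The covariance matrix depends on $\Lambda$ only through three normalized character values. Write $\tau_\rho=\langle p_\rho p_1^{n-|\rho|},s_\Lambda\rangle/f^\Lambda$ and
\[
\eta=\eta_\Lambda=\frac{1-\tau_2}2,\qquad\theta=1-\tau_3,\qquad\gamma=\tau_3-\tau_{22},\qquad\psi=\frac{\theta-3\gamma}{12},
\]
with $\eta=0$ if $n\leq1$. For numbers $\alpha,\beta$ put $W=\alpha X+\beta Y$, $c(u)=\alpha a'(u)+\beta l'(u)$, and
\begin{gather*}
T=\sum_{u\in\mu}c(u),\qquad U=\sum_{u\in\mu}c(u)^2,\qquad V=|\alpha|^2A+|\beta|^2L,\qquad\Delta=|\alpha|(\mu_1-1)+|\beta|(\ell-1),\\
Q=\sum_{u\in\mu}\Big(\big(\alpha a(u)-\beta l(u)\big)^2+2\alpha^2a(u)+2\beta^2l(u)\Big).
\end{gather*}
Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

\begin{theorem}\label{cov}
For $n\geq4$ and real $\alpha,\beta$, we have $\E W=\eta T$ and
\[
\Var W=\psi Q+\gamma U+\frac{\tau_{22}-\tau_2^2}4T^2=\psi Q+\gamma\Big(U-\frac{T^2}n\Big)+O\Big(\frac{kV}{n^2}\Big).
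\]
\end{theorem}

When $k=o(n)$, we can identify all limit laws, normal or not. Let $(X^\circ,Y^\circ)$ be the sum of $k$ independent copies of $(a'(u),l'(u))$, where $u$ is a uniformly random cell of $\mu$. A star denotes normalization to mean $0$ and variance $1$.

\begin{theorem}\label{sparse}
Suppose that $1\leq k=o(n)$ and that the longest line of $\Lambda$ is a row. Then $(X^*,Y^*)$ and $(X^{\circ*},Y^{\circ*})$ have the same limit laws along every subsequence. If the longest line is a column, the same holds for $(-X^*,-Y^*)$. Constant coordinates are omitted.
\end{theorem}

Behind these limit theorems is the following uniform estimate.

\begin{theorem}\label{zero}
There is an absolute constant $\varepsilon_0>0$ with the following property. For all $\Lambda$ and $\mu$, and all complex $\alpha,\beta$ with $\Delta\leq\varepsilon_0$, we have $\tilde K_{\Lambda\mu}(e^\alpha,e^\beta)\neq0$ and
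\[
\big|\log\E\,e^{\alpha(X-\E X)+\beta(Y-\E Y)}\big|\leq CkV/n .
\]
Here the logarithm is the continuous branch vanishing at $\alpha=\beta=0$.
\end{theorem}

Such a bound on $\Delta$ is needed, since $\tilde K_{(n-1,1),(n)}=q+\dots+q^{n-1}$ has a zero with $\Delta=2\pi$.

\section{Proof}
We regard \eqref{hhl} as the partition function of a system with weak pair interactions, and expand it into connected pieces. Each piece becomes an element of the group algebra of the symmetric group, and $\tilde K_{\Lambda\mu}$ becomes a trace. We show by induction that this trace does not vanish, and then estimate its logarithm. This gives Theorem \ref{zero}. Theorems \ref{cov}, \ref{sparse} and \ref{main} follow in that order.

The expansion is the classical polymer expansion \cite{gruber}, and the induction on ratios of partition functions goes back to Dobrushin \cite{dobrushin}. An expansion for classical particles of fixed number is given in \cite{pulvirenti}. The passage from zero-free regions to normal limits is also well known \cite{iagolnitzer,michelen}. The additional difficulty here is that a trace in a fixed irreducible representation does not factor over the pieces. Lemmas \ref{norm} to \ref{log} deal with this.

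Standard facts on symmetric functions are taken from \cite{macdonald}. One of them is the identity
\[
\tilde K_{\lambda'\mu}(q,t)=q^{\sum_ua(u)}t^{\sum_ul(u)}\tilde K_{\lambda\mu}(1/q,1/t).
\]
It shows that conjugating all components of $\Lambda$ changes the sign of $(X-\E X,Y-\E Y)$. Conjugation fixes $k,\tau_2^2,\tau_3$ and $\tau_{22}$. We may therefore assume, whenever convenient, that a longest line of $\Lambda$ is a row.

\medskip
Make the cells of $\mu$ into a graph, with each edge $e=(u,v)$ directed in reading order. An attacking pair is an edge of weight $z_e=\alpha$. A cell $u$ and the cell directly below it form an edge of weight $z_e=\beta(l(u)+1)-\alpha a(u)$. Let $I_e(w)$ be $1$ if $w(u)>w(v)$ and $0$ otherwise. Then $\alpha\,inv+\beta\,maj=\sum_ez_eI_e$. For a set $S$ of cells, put
\[
H_S=\sum_{w:S\to\mathbb Z_{>0}}\exp\Big(\sum_{e\subset S}z_eI_e(w)\Big)x^w,\qquad T_S=\sum_{e\subset S}z_e,\qquad\delta_S(v)=\sum_{v\in e\subset S}|z_e| .
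\]
Thus $H_\mu$ is $\tilde H_\mu$ at $q=e^\alpha$, $t=e^\beta$.

Let $o_v$ and $i_v$ be the total weights of the edges leaving and entering $v=(i,j)$. The terms $-\alpha a(u)$ cancel against attacking pairs, leaving
\begin{equation}\label{inout}
i_v=\alpha(j-1)+\beta l(v),\qquad o_v=\begin{cases}\alpha(j-1)+\beta(l(v)+1)&\text{if }i>1,\\ \alpha(\mu_1-j)&\text{if }i=1.\end{cases}
\end{equation}
So each of the families $(i_v)$ and $(o_v)$ is a rearrangement of $(c(u))$. In particular $T_\mu=T$. The cell $v$ attacks at most $2(\mu_i-1)$ cells and lies on at most two vertical edges. Hence
\begin{equation}\label{degree}
\delta_S(v)\leq\bar\delta(v):=4|\alpha|(\mu_i-1)+2|\beta|(\mu'_j-1)\leq4\Delta,\qquad\sum_{v\in\mu}\bar\delta(v)^2\leq96V,
\end{equation}
where we used $\sum_i\mu_i(\mu_i-1)^2\leq3A$ and its conjugate.

\begin{lemma}\label{sym}
$H_S$ is a symmetric function for every set $S$ of cells.
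\end{lemma}
\begin{proof}
We repeat the argument of \cite[Proposition 3.4]{hhl}. Fix the set of vertical edges in $S$ on which $I_e=1$. Cut each column of $S$ into maximal runs of consecutive cells. Replace each run by the ribbon whose contents are the row indices of the run and whose descents are the prescribed ones, and list the ribbons by column. The fillings with the prescribed descents are then the semistandard tableaux on this tuple of ribbons, and the attacking pairs with $I_e=1$ are their LLT inversions. Different runs in one column do not interact, since their contents differ by at least $2$. So $H_S$ is a linear combination of LLT polynomials, and these are symmetric \cite{llt}, \cite[Theorem 3.3]{hhl}.
\end{proof}

The standardization of a word is the permutation obtained by breaking ties in reading order. Each $I_e$ depends only on the standardization. The next lemma turns a bound on such weights into a bound on Schur coefficients.

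\begin{lemma}\label{norm}
Let $g=\sum_w\varphi(w)x^w$, summed over words of length $N$, where $\varphi$ depends only on the standardization. If $g$ is symmetric, then $|\langle g,s_\nu\rangle|\leq100^Nf^\nu\max|\varphi|$ for every partition $\nu$ of $N$.
\end{lemma}
\begin{proof}
Assume $\max|\varphi|=1$. In terms of fundamental quasisymmetric functions, $g=\sum_\pi\varphi(\pi)F_{Des(\pi^{-1})}$, summed over permutations. The inner product of a symmetric function with a ribbon Schur function is the corresponding coefficient in this basis \cite{gessel}. So $|\langle g,h\rangle|\leq\langle p_1^N,h\rangle$ for every ribbon Schur function $h$. The same holds for products of ribbon Schur functions, since these are sums of ribbon Schur functions.

Write $\nu=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation. Giambelli's formula $s_\nu=\det(s_{(a_i|b_j)})$ expresses $s_\nu$ through hooks, which are ribbons. With $\mathcal C=\big(1/(a_i+b_j+1)\big)_{i,j}$, it gives
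\[
|\langle g,s_\nu\rangle|\leq\frac{N!}{\prod_ia_i!\,b_i!}\operatorname{per}\mathcal C,\qquad f^\nu=\frac{N!}{\prod_ia_i!\,b_i!}\det\mathcal C .
\]
The permanent is at most $\prod_id/(a_i+1)\leq d^d/d!\leq e^d$. By Cauchy's formula,
\[
\det\mathcal C=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)} .
\]
The numerator is at least $\prod_{j<d}j!\,(d-1-j)!\geq((d-1)!/2^{d-1})^d\geq(d/(4e))^{d^2}$. The $d^2$ factors of the denominator have mean $N/d$, so their product is at most $(N/d)^{d^2}$. As $d^2\leq N$, the permanent divided by the determinant is at most $e^d(4eN/d^2)^{d^2}\leq(4e^3)^N\leq100^N$.
\end{proof}

We now set up the expansion in the group algebra. For a finite set $S$, let $G_S$ be the wreath product of $\mathbb Z/m\mathbb Z$ with the symmetric group $\Sym_S$. Its irreducible unitary representations $M_\Lambda$ are indexed by the $m$-tuples $\Lambda$ of total size $|S|$, with empty components allowed. The restriction of $M_\Lambda$ to $\Sym_S$ is induced from a tensor product of Specht modules and has Frobenius characteristic $s_\Lambda$. The restriction to $G_{S\sm v}$ is $\bigoplus_{\Gamma\prec\Lambda}M_\Gamma$, where $\Gamma\prec\Lambda$ means that $\Gamma$ is obtained by removing one cell. For the $q,t$-Kostka polynomials themselves, $m=1$ and $G_S=\Sym_S$.

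Suppose that for each subset $B$ of a finite ground set, with $|B|\geq2$, we are given $\zeta_B\in\mathbb C[\Sym_B]$. Let $\|\zeta_B\|$ be its largest operator norm in a unitary representation, and put
\[
m_B=4^{|B|}\|\zeta_B\|,\qquad d(v)=\sum_{B\ni v}m_B .
\]
Let $\Xi_S$ be the sum of $\zeta_{B_1}\cdots\zeta_{B_j}$ over all unordered collections of disjoint such subsets of $S$, including the empty collection. For $v\in S$,
\begin{equation}\label{rec}
\Xi_S=\Xi_{S\sm v}+\sum_{v\in B\subset S}\zeta_B\,\Xi_{S\sm B}.
\end{equation}
Define $Z_\Lambda(S)=\tr(\Xi_S\mid M_\Lambda)/f^\Lambda$.

\begin{lemma}\label{trace}
Let $B\subset S$ and $\xi\in\mathbb C[\Sym_B]$, and let $P$ be an orthogonal projection of $M_\Lambda$ commuting with $G_{S\sm B}$. Then
\[
|\tr(\xi P\,\Xi_{S\sm B}\mid M_\Lambda)|\leq\|\xi\|\operatorname{rank}(P)\max_\Theta|Z_\Theta(S\sm B)|,
\]
where $\Theta$ runs over the tuples for which $M_\Theta$ occurs in the range of $P$.
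\end{lemma}
\begin{proof}
Write $M_\Lambda=\bigoplus_\Theta M_\Theta\otimes E_\Theta$ as a representation of $G_{S\sm B}$. Both $\xi$ and $P$ commute with this group, so they act through operators $\xi_\Theta,P_\Theta$ on the spaces $E_\Theta$. The trace equals $\sum_\Theta f^\Theta Z_\Theta(S\sm B)\tr(\xi_\Theta P_\Theta)$. Now use $|\tr(\xi_\Theta P_\Theta)|\leq\|\xi\|\operatorname{rank}P_\Theta$ and $\sum_\Theta f^\Theta\operatorname{rank}P_\Theta=\operatorname{rank}P$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{induction}
Suppose that $d(v)\leq1/10$ for all $v$. Then no $Z_\Lambda(S)$ vanishes, and
\[
\left|\frac{Z_\Lambda(S)}{Z_\Gamma(S\sm v)}-1\right|\leq\frac12\qquad\text{for all }v\in S\text{ and }\Gamma\prec\Lambda .
\]
Consequently $|Z_\Theta(S\sm B)|\leq2^{|B|}|Z_\Lambda(S)|$ whenever $B\subset S$ and $\Theta\subset\Lambda$ has size $|S\sm B|$.
\end{lemma}
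\begin{proof}
The last assertion follows by removing cells one at a time. For the others we use induction on $|S|$. If $|S|\leq1$, all the numbers involved are $1$. Let $|S|\geq2$ and fix $\Gamma\prec\Lambda$.

First we show that $Z_\Gamma(S\sm v)$ hardly depends on $v$. Let $u\neq v$. Apply \eqref{rec} to the set $S\sm v$ and the element $u$, and take the normalized trace on $M_\Gamma$. The first term contributes
\[
R=\sum_{\Theta\prec\Gamma}\frac{f^\Theta}{f^\Gamma}Z_\Theta(S\sm\{u,v\}).
\]
By Lemma \ref{trace} with $P=1$ and the induction hypothesis, the other terms contribute at most $\sum_{B\ni u}2^{|B|}\|\zeta_B\|\,|Z_\Gamma(S\sm v)|\leq|Z_\Gamma(S\sm v)|/10$ in absolute value. Since $R$ is symmetric in $u$ and $v$,
\begin{equation}\label{swap}
Z_\Gamma(S\sm v)(1+\epsilon_1)=R=Z_\Gamma(S\sm u)(1+\epsilon_2),\qquad|\epsilon_1|,|\epsilon_2|\leq\tfrac1{10}.
\end{equation}

Next we compare $Z_\Lambda(S)$ with the average of these numbers. Let $P_u$ be the projection of $M_\Lambda$ onto its $G_{S\sm u}$-component $M_\Gamma$. Conjugation by $G_S$ permutes the $P_u$, so their sum is a scalar by Schur's lemma. Taking traces shows that this scalar is $|S|f^\Gamma/f^\Lambda$. Therefore
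\[
Z_\Lambda(S)=\frac1{|S|}\sum_{u\in S}\frac{\tr(P_u\Xi_S\mid M_\Lambda)}{f^\Gamma}.
\]
In the term indexed by $u$, expand $\Xi_S$ by \eqref{rec} at the element $u$. The first term gives $Z_\Gamma(S\sm u)$. If $u\in B$, then $P_u$ commutes with $G_{S\sm B}$, has rank $f^\Gamma$, and has only components $\Theta\subset\Gamma$ in its range. So Lemma \ref{trace} and the induction hypothesis bound the remaining terms by $|Z_\Gamma(S\sm u)|/10$.

Together with \eqref{swap}, this shows that $Z_\Lambda(S)/Z_\Gamma(S\sm v)$ is an average of numbers $(1+\epsilon_1)(1+\epsilon_3)/(1+\epsilon_2)$ with all $|\epsilon_i|\leq1/10$. Each of these is within $0.31/0.9<1/2$ of $1$.
\end{proof}

\begin{lemma}\label{log}
Suppose that $d(v)\leq1/20$ for all $v$, and that each $\zeta_B$ annihilates the trivial representation of $\Sym_B$. Then $|\tr(\zeta_B\mid M_\Lambda)|\leq\eta_\Lambda m_Bf^\Lambda$, and
\[
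\Big|\log Z_\Lambda(S)-\sum_{B\subset S}\frac{\tr(\zeta_B\mid M_\Lambda)}{f^\Lambda}\Big|\leq20\,\eta_\Lambda\sum_{v\in S}d(v)^2 .
\]
The logarithm is continued from $0$ along the segment $(s\zeta_B)_B$, $0\leq s\leq1$.
\end{lemma}
\begin{proof}
Take $S$ as the ground set and replace $\zeta_B$ by $y_B\zeta_B$. By Lemma \ref{induction}, $F(y)=\log Z_\Lambda(S)$ is holomorphic on the convex domain
\[
\Omega=\Big\{y:\sum_{B\ni v}|y_B|m_B<\tfrac1{10}\text{ for all }v\Big\},
\]
with $F(0)=0$. Its partial derivatives are $\partial_BF=\tr(\zeta_B\Xi_{S\sm B})/(f^\Lambda Z_\Lambda(S))$.

Let $P$ project onto the orthogonal complement of the $\Sym_B$-invariant vectors, so that $\zeta_B=\zeta_BP$. The fixed space of a transposition has codimension $\eta_\Lambda f^\Lambda$, and $\Sym_B$ is generated by $|B|-1$ transpositions. So $\operatorname{rank}P\leq|B|\eta_\Lambda f^\Lambda$. Lemmas \ref{trace} and \ref{induction} now give
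\[
|\partial_BF|\leq\eta_\Lambda m_B\quad\text{on }\Omega .
\]
At $y=0$ this is the first assertion.

Let $y=(s,\dots,s)$ with $0\leq s\leq1$, and put $D_B=\max_{v\in B}d(v)$. Fix $B$ with $\zeta_B\neq0$. Choose a vector $\epsilon$ with $|\epsilon_{B'}|=1$ if $D_{B'}\leq D_B$ and $\epsilon_{B'}=0$ otherwise. Then $\sum_{B'\ni v}|\epsilon_{B'}|m_{B'}\leq D_B$ for every $v$, because the sum vanishes unless $d(v)\leq D_B$. Hence $y+z\epsilon\in\Omega$ for $|z|<1/(20D_B)$. Cauchy's estimate in $z$, with suitable phases $\epsilon_{B'}$, gives
\[
\sum_{B':\,D_{B'}\leq D_B}|\partial_{B'}\partial_BF(y)|\leq20\,\eta_\Lambda m_BD_B .
\]
Sum over $B$ and use the symmetry of second derivatives to obtain
\[
\sum_{B,B'}|\partial_{B'}\partial_BF(y)|\leq40\,\eta_\Lambda\sum_Bm_B\sum_{v\in B}d(v)=40\,\eta_\Lambda\sum_vd(v)^2 .
\]
The result follows from Taylor's formula in $s$.
\end{proof}

We apply this to $H_S$. For a nonempty set $B$ of cells, put
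\[
g_B=\sum_{w:B\to\mathbb Z_{>0}}\varphi_B(w)x^w,\qquad\varphi_B(w)=\sum_J\prod_{e\in J}\big(e^{z_eI_e(w)}-1\big),
\]
where $J$ runs over the connected subgraphs with vertex set $B$. Expanding $\prod_e(1+(e^{z_eI_e}-1))$ shows that $H_S$ is the sum of $\prod_Bg_B$ over the set partitions of $S$. Singletons give $g_B=p_1$. By Lemma \ref{sym} and induction on $|B|$, every $g_B$ is symmetric.

For $|B|\geq2$, let $\zeta_B$ be the central element of $\mathbb C[\Sym_B]$ that acts on the Specht module $\nu$ as the scalar $\langle g_B,s_\nu\rangle/f^\nu$. Equivalently, replace each $p_\rho$ in $g_B$ by the average of the permutations of cycle type $\rho$. A permutation of cycle type $\rho$ has trace $\langle p_\rho,s_\Lambda\rangle$ on $M_\Lambda$, so
\[
Z_\Lambda(S)=\langle H_S,s_\Lambda\rangle/f^\Lambda .
\]
Lemma \ref{norm} gives $\|\zeta_B\|\leq100^{|B|}\max|\varphi_B|$. Also $\zeta_B$ annihilates the trivial representation, since $\varphi_B$ vanishes on constant words. Put $\delta_0=10^{-8}$.

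\begin{lemma}\label{local}
If $\delta_S(v)\leq\delta_0$ for all $v\in S$, then for every $\Lambda$ of size $|S|$,
\[
Z_\Lambda(S)=\exp\Big(\eta_\Lambda T_S+O\Big(\eta_\Lambda\sum_{v\in S}\delta_S(v)^2\Big)\Big).
\]
\end{lemma}
\begin{proof}
Explore a connected graph $J$ with $j\geq1$ edges by breadth-first search from a vertex $v$, recording each edge once. This exhibits $J$ as the image of a rooted plane tree with $j$ edges, under a map that is bijective on edges and sends the root to $v$. The root has the same degree as $v$. There are at most $4^j$ such trees. Summing over the images of their vertices, leaves first, gives
\begin{equation}\label{trees}
\sum_{J\ni v,\ |J|=j}\ \prod_{e\in J}2|z_e|\leq8^j\delta_S(v)\delta_0^{j-1}.
\end{equation}
If we keep only the graphs in which $v$ has degree at least $2$, the bound becomes $8^j\delta_S(v)^2\delta_0^{j-2}$.

We have $|e^{z_e}-1|\leq2|z_e|$, and $J$ has at most $j+1$ vertices. So, with $S$ as the ground set,
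\[
d(v)\leq\sum_{j\geq1}400^{j+1}8^j\delta_S(v)\delta_0^{j-1}\leq3\cdot10^6\,\delta_S(v)\leq\tfrac1{20},
\]
and Lemma \ref{log} applies. It remains to evaluate the linear term. For an edge $B=e$, the function $g_B$ is $(e^{z_e}-1)(p_1^2-p_2)/2$, which contributes $\eta_\Lambda z_e+O(\eta_\Lambda|z_e|^2)$. Other sets of size $2$ contribute nothing. A connected graph on at least three vertices has a vertex of degree at least $2$, so $\sum_{|B|\geq3}m_B\leq C\sum_v\delta_S(v)^2$. By the first assertion of Lemma \ref{log}, these sets contribute only to the error term.
\end{proof}

We also need some facts about the character values.

\begin{lemma}\label{char}
Suppose that a longest line of $\Lambda$ is a row and $n\geq2$. Then $\eta\leq2k/(n-1)$. If $n\geq4$, then
\[
\frac kn\leq\theta\leq4\eta,\qquad\psi\geq0,\qquad\gamma\geq-\frac\theta{n-3},\qquad\tau_{22}-\tau_2^2=-\frac{4\gamma}n+O\Big(\frac k{n^3}\Big).
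\]
If $1\leq k=o(n)$, then $\gamma\sim k/n$ and $\psi=o(k/n)$.
\end{lemma}
\begin{proof}
Write $n_i=|\lambda^i|$, $N=\binom n2$, and $\operatorname{ct}(u)$ for the content of a cell of $\Lambda$ within its component. The classical formulas for the class sums of transpositions and $3$-cycles, applied in each component, give
\begin{equation}\label{contents}
N\tau_2=\sum_u\operatorname{ct}(u),\qquad n(n-1)(n-2)\tau_3=3\sum_u\operatorname{ct}(u)^2-3\sum_i\binom{n_i}2 .
\end{equation}
The sum of the contents is the number of pairs of cells in a common row minus the number of pairs in a common column. At most $kn$ pairs do not lie in a common row, so $2N\eta\leq2kn$. A $3$-cycle is a product of two transpositions, so it fixes a subspace of codimension at most $2\eta f^\Lambda$. This gives $\theta\leq4\eta$.

For the lower bound on $\theta$, use $3\sum_{j<h}j^2=h(h-1)(h-2)+3\binom h2$ on the two segments that start at each diagonal cell and run along its row and its column. The pairs counted by the terms $\binom h2$ are distinct, and each lies within one component. So $n(n-1)(n-2)\tau_3$ is at most the number of ordered triples of distinct cells in a common line. This is at most $n(n-1)\max(r-2,0)$, whence $\tau_3\leq r/n$.

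Since $12s_{22}=p_1^4-4p_3p_1+3p_2^2$, we have $\psi=\langle s_{22}p_1^{n-4},s_\Lambda\rangle/f^\Lambda\geq0$. The square of the self-adjoint element $\sum_{j\geq3}\big((1\,j)-(2\,j)\big)$ has normalized trace $2(n-2)(\theta+(n-3)\gamma)$, so $\gamma\geq-\theta/(n-3)$. In particular $|\gamma|\leq\theta=O(k/n)$.

Now compute the normalized trace of the square of the sum of all transpositions in two ways. Expanding the square gives $N(N\tau_{22}+\theta+(2n-3)\gamma)$. On the other hand, $M_\Lambda$ is a direct sum over the ordered set partitions with block sizes $n_i$. On each summand, the transpositions within blocks add up to the scalar $N\tau_2$. A transposition between blocks moves the summand, and only the same transposition moves it back. So the normalized trace is also $N^2\tau_2^2+\sum_{i<j}n_in_j$. Hence
\[
N(\tau_{22}-\tau_2^2)=\frac1N\sum_{i<j}n_in_j-\theta-(2n-3)\gamma .
\]
The stated estimate follows, as $\sum_{i<j}n_in_j\leq kn$.

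Finally, let $k=o(n)$. Cells outside the longest row have content at most $k$ in absolute value. So \eqref{contents} gives $\tau_2=1-(2+o(1))k/n$ and $\tau_3=1-(3+o(1))k/n$. Then $\tau_{22}=1-(4+o(1))k/n$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The case $n=1$ is trivial. Take $\varepsilon_0=\delta_0/4$ and apply Lemma \ref{local} with $S=\mu$, using \eqref{degree} and $\eta\leq2k/(n-1)$. The linear term $\eta T$ is $\alpha\E X+\beta\E Y$, and the error is $O(kV/n)$.
\end{proof}

In particular, for real $\alpha,\beta$, Cauchy's estimate bounds the cumulants of $W$:
\begin{equation}\label{cumulants}
|\kappa_j(W)|\leq Cj!\,\frac{kV}n\Big(\frac\Delta{\varepsilon_0}\Big)^{j-2}\qquad(j\geq2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{cov}]
The mean has just been found. The second moment is obtained by applying $\langle\,\cdot\,,s_\Lambda\rangle/f^\Lambda$ to the symmetric function $\sum_{e,e'}z_ez_{e'}\sum_wI_e(w)I_{e'}(w)x^w$. Up to a power of $p_1$, the inner sum is
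\begin{itemize}
\item $s_{11}^2$ if $e$ and $e'$ are disjoint, and $s_{11}$ if $e=e'$;
\item $s_{111}$ if $e$ and $e'$ form a directed path;
\item $2s_{111}+\sum_{i<j}x_i^2x_j$ or $2s_{111}+\sum_{i<j}x_ix_j^2$ if they are distinct and have the same tail or the same head.
\end{itemize}
Reversing the alphabet does not change the total. So in the last case we may use the average $2s_{111}+(p_2p_1-p_3)/2$ instead.

Disjoint pairs give the value $(1-2\tau_2+\tau_{22})/4=\eta^2+(\tau_{22}-\tau_2^2)/4$. Equal pairs, paths, and pairs with a common tail or head exceed this value by
\[
\frac\theta4+\frac\gamma4,\qquad-\frac\theta{12}+\frac\gamma4,\qquad\frac\theta{12}+\frac\gamma4,
\]
respectively. Collecting terms gives
\[
\Var W=\frac\theta{12}Q_1+\frac\gamma4Q_2+\frac{\tau_{22}-\tau_2^2}4T^2,
\]
where
\[
Q_1=\sum_v(o_v-i_v)^2+\sum_ez_e^2,\qquad Q_2=\sum_v(o_v+i_v)^2-\sum_ez_e^2 .
\]
By \eqref{inout}, $Q_1+Q_2=4U$. So the first formula will follow once we show $Q_1=Q$.

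By \eqref{inout} again, $o_v-i_v$ equals $\beta$ above the bottom row, and it equals $\alpha(\mu_1+1-2j)-\beta(\mu'_j-1)$ at $(1,j)$. Let $\sum'$ denote a sum over the cells above the bottom row. There are $\binom{\mu_1}2+2\sum'a(u)$ attacking pairs. So the coefficients of $\alpha^2$, $\beta^2$ and $-2\alpha\beta$ in $Q_1$ are
\begin{align*}
\frac{\mu_1^3-\mu_1}3+\binom{\mu_1}2+{\sum}'\big(a(u)^2+2a(u)\big)&=\sum_u\big(a(u)^2+2a(u)\big),\\
\sum_j\mu'_j(\mu'_j-1)+{\sum}'(l(u)+1)^2&=\sum_u\big(l(u)^2+2l(u)\big),\\
\sum_j(\mu_1+1-2j)(\mu'_j-1)+{\sum}'a(u)(l(u)+1)&=\sum_ua(u)l(u).
\end{align*}
The last line uses $\sum'a(u)=\sum_j(j-1)(\mu'_j-1)$. Thus $Q_1=Q$. The second formula follows from Lemma \ref{char} and $T^2\leq nU\leq2nV$.
\end{proof}

The variance can be much smaller than $kV/n$ in one direction, as we shall see for staircases. The following lower bound will be enough.

\begin{lemma}\label{lower}
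For real $\alpha,\beta$, we have $U-T^2/n\geq V/8$. If $n$ exceeds an absolute constant, then
\[
\Var W\geq\frac{k\Delta\sqrt V}{Cn},\qquad\Var X\geq\frac{kA}{Cn},\qquad\Var Y\geq\frac{kL}{Cn}.
\]
\end{lemma}
\begin{proof}
The quantity $U-T^2/n$ is $n$ times the variance of $c(u)$ for a uniformly random cell $u$. Conditioning on the row shows that it is at least $\alpha^2\sum_i\mu_i(\mu_i^2-1)/12\geq\alpha^2A/4$. Likewise it is at least $\beta^2L/4$, and hence at least $V/8$.

We have $Q\leq4V$ and $12\psi+3\max(\gamma,0)\geq\theta\geq k/n$. By Theorem \ref{cov} and Lemma \ref{char},
\begin{equation}\label{varq}
\Var W\geq\frac kn\Big(\frac Q{96}-\frac{CV}n\Big).
\end{equation}
If $\alpha=0$ or $\beta=0$, then $Q\geq V$, which gives the bounds for $X$ and $Y$.

In general we claim that $Q\geq\Delta\sqrt V/10$. By symmetry, assume that $|\alpha|(\mu_1-1)\geq\Delta/2$. A column whose bottom cell has arm $a$ and leg $l$ contributes at least $(\alpha a-\beta l)^2+\beta^2l^2\geq\alpha^2a^2/2$ to $Q$. Summing over the columns gives $Q\geq\Delta^2\mu_1/24$. Also $\alpha^2A\leq\mu_1Q/2$ and $\beta^2L\leq2Q+2\alpha^2A$, so $Q\geq V/(4\mu_1)$. Multiplying these two bounds proves the claim. Finally, $V\leq n\Delta^2$ gives $V/n\leq\Delta\sqrt{V/n}$, so the second term in \eqref{varq} is negligible.
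\end{proof}

For Theorem \ref{sparse} we have to leave the zero-free region, because a few very long rows or columns of $\mu$ may have large weights. We need a crude bound that holds on the whole torus.

\begin{lemma}\label{torus}
If $\alpha$ and $\beta$ are purely imaginary, then for every set $S$ of cells and every $\Lambda$ of size $|S|$,
\[
|Z_\Lambda(S)|^2\leq\prod_{v\in S}\big(1+C\bar\delta(v)^2\big).
\]
\end{lemma}
\begin{proof}
Let $D=\{v\in S\mid\bar\delta(v)>\delta_0/5\}$. If $D$ is empty, use Lemma \ref{local}. Otherwise, consider the graph on $S$ with the edges inside $D$ deleted. We check that the sum of the $|z_e|$ at each vertex is at most $\delta_0$. This is clear outside $D$. A cell of $D$ is joined to $S\sm D$ by at most two vertical edges and by attacking pairs that reach at most three rows. Each of these five groups has total weight at most $\bar\delta(u)\leq\delta_0/5$, where $u\in S\sm D$ is a cell that it reaches.

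Expand only the edges that are not inside $D$, and collect the components that meet $D$. This gives
\[
H_S=\sum_{D\subset B\subset S}g'_B\,H_{S\sm B},\qquad g'_B=\sum_{w:B\to\mathbb Z_{>0}}\varphi'_B(w)x^w,
\]
where
\[
\varphi'_B=\exp\Big(\sum_{e\subset D}z_eI_e\Big)\sum_J\prod_{e\in J}(e^{z_eI_e}-1).
\]
Here $J$ runs over the graphs on $B$ that have no edge inside $D$ and all of whose components meet $D$. The same identity holds with $S$ replaced by any set between $D$ and $S$. So each $g'_B$ is symmetric, by induction.

The exponential in $\varphi'_B$ has modulus $1$. Assign each component of $J$ to its first cell in $D$ and apply \eqref{trees} to get
\[
\sum_B100^{|B|}\max|\varphi'_B|\leq\Big(100+\sum_{j\geq1}100^{j+1}(8\delta_0)^j\Big)^{|D|}\leq200^{|D|}.
\]
Now pass from $g'_B$ to a central element as before, and apply Lemmas \ref{norm} and \ref{trace}. Lemma \ref{local} applies to each $S\sm B$, and its linear term is imaginary. Therefore
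\[
|Z_\Lambda(S)|\leq200^{|D|}\exp\Big(C\sum_{v\in S\sm D}\bar\delta(v)^2\Big).
\]
As $\bar\delta>\delta_0/5$ on $D$ and $\bar\delta\leq\delta_0/5$ on $S\sm D$, this implies the result.
\end{proof}

Write $W^\circ=\alpha X^\circ+\beta Y^\circ$.

\begin{claim}\label{claim}
Suppose that $1\leq k=o(n)$ and that the longest line of $\Lambda$ is a row. Let $\alpha,\beta$ be purely imaginary, possibly varying with $n$, with $kV/n$ bounded. Then
\[
\E\,e^{W-\E W}-\E\,e^{W^\circ-\E W^\circ}\longrightarrow0 .
\]
\end{claim}
\begin{proof}
In this proof, implied constants may depend on the bound for $kV/n$. By \eqref{degree}, $\sum_v\bar\delta(v)^2=O(n/k)$.

We first detach the longest row. It is the first row of a component $(r,\nu)$ of $\Lambda$. Let $\Gamma$ be the tuple of size $k$ obtained by replacing this component with $\nu$, and let $\Lambda^+=((r),\Gamma)$. By Pieri's rule $s_{\Lambda^+}-s_\Lambda$ is Schur positive, so $\tilde K_{\Lambda^+\mu}-\tilde K_{\Lambda\mu}$ has nonnegative coefficients. By the hook length formula,
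\[
\frac{f^\Lambda}{f^{\Lambda^+}}=\prod_{j=1}^{\nu_1}\frac{r-j+1}{r-j+1+\nu'_j}=1-O(k/n).
\]
Hence the laws of $(X,Y)$ for $\Lambda$ and $\Lambda^+$ are at total variation distance $O(k/n)$. By \eqref{contents}, $\eta_\Lambda-\eta_{\Lambda^+}=O(k/n^2)$. Since $|T|\leq\sqrt{2nV}=O(n/\sqrt k)$, the two means of $W$ differ by $o(1)$. So we may replace $\Lambda$ by $\Lambda^+$.

To pair $H_\mu$ with $s_{(r)}s_\Gamma$, split the alphabet into a lower and an upper part, and let $S$ be the set of cells with entries in the upper part. An edge between $S$ and its complement has $I_e=1$ exactly when it leaves $S$. Also $\langle H_{\mu\sm S},s_{(r)}\rangle=1$ when $|S|=k$, since this is the weight of a constant filling. As $f^{\Lambda^+}=\binom nkf^\Gamma$, we obtain
\begin{equation}\label{mixture}
\E\,e^W=\E\Big[\exp\Big(\sum_{v\in S}o_v-T_S\Big)Z_\Gamma(S)\Big],
\end{equation}
where $S$ is now a uniformly random set of $k$ cells. Comparing the terms linear in $\alpha,\beta$ gives $\E W=kT/n-(1-\eta_\Gamma)\E T_S$.

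Let $\pi_j$ be the probability that $j$ given cells lie in $S$. Then $\pi_2\leq(k/n)^2$ and $\pi_4-\pi_2^2=O(k^3/n^4)$. Treating intersecting and disjoint pairs of edges separately, we find
\begin{align*}
\E\sum_{v\in S}\delta_S(v)^2&\leq\pi_2\sum_v\bar\delta(v)^2=O(k/n),\\
\E|T_S-\E T_S|^2&\leq\big(\pi_2+n|\pi_4-\pi_2^2|\big)\sum_v\bar\delta(v)^2=O(k/n).
\end{align*}
So Lemma \ref{local} applies to $S$ with probability tending to $1$, and
\[
R_S=Z_\Gamma(S)\exp\big(-T_S+(1-\eta_\Gamma)\E T_S\big)
\]
tends to $1$ in probability. By Lemma \ref{torus} and Maclaurin's inequality,
\[
\E|R_S|^2\leq\Big(1+\frac Cn\sum_v\bar\delta(v)^2\Big)^k=O(1).
\]
Thus $\E|R_S-1|\to0$. Since $(o_v)$ is a rearrangement of $(c(u))$, \eqref{mixture} gives
\[
\E\,e^{W-\E W}=\E\exp\Big(\sum_{u\in S}c(u)-\frac{kT}n\Big)+o(1).
\]

It remains to pass to sampling with replacement, which we do by a coupling in the manner of H\'ajek \cite{hajek}. Draw $k$ cells independently, and let $N_u$ be the number of times $u$ is drawn. Complete the set of drawn cells to a $k$-set $S$ by adding uniformly chosen new cells. The differences $D_u=N_u-\mathbf 1_{u\in S}$ are exchangeable and have sum $0$. Also $\E D_u^2\leq2\,\E N_u(N_u-1)\leq2(k/n)^2$. Hence
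\[
\E\Big|\sum_uD_uc(u)\Big|^2\leq\frac n{n-1}\cdot\frac{2k^2}{n^2}\sum_u|c(u)|^2=O(k/n),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
For real $\alpha,\beta$, we have $\Var W^\circ=(k/n)(U-T^2/n)$, which lies between $kV/(8n)$ and $2kV/n$. Theorem \ref{cov} and Lemma \ref{char} give $\Var W\sim\Var W^\circ$, uniformly in $\alpha,\beta$ with $V>0$. So Claim \ref{claim} shows that the characteristic functions of the two normalized vectors differ by $o(1)$ at each point. Both sequences are tight, so they have the same limit laws. The column case follows by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lower} shows that $\Sigma$ is invertible for large $n$. By the Cram\'er--Wold device, the asserted bivariate convergence is equivalent to asymptotic normality of $W$ for every choice of real $(\alpha,\beta)\neq(0,0)$, allowed to vary with $n$. So it suffices to prove two things.
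\begin{itemize}
\item If $X$ is asymptotically normal, the first condition in \eqref{lind} holds. The case of $Y$ is the same.
\item $W$ is asymptotically normal if \eqref{lind} holds. Only the first condition is needed when $\beta=0$, and only the second when $\alpha=0$.
\end{itemize}
Passing to subsequences, we may assume that either $k/n$ stays away from $0$ or $k=o(n)$.

Suppose first that $k/n$ stays away from $0$. If $A$ is bounded along a subsequence, the first condition in \eqref{lind} fails. Also $X$ then takes at most $\sum_ua(u)+1\leq A+1$ values, so it is not asymptotically normal. If $A\to\infty$, then $A/(\mu_1-1)^2\to\infty$ because $A\geq(\mu_1-1)^3/3$. The first sum in \eqref{lind} is then eventually empty. The same applies to $L$. This proves the first statement, and shows that the hypothesis of the second implies $V/\Delta^2\to\infty$.

By \eqref{cumulants} and Lemma \ref{lower},
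\[
\kappa_j(W^*)=O\big((V/\Delta^2)^{1-j/4}\big),
\]
with a constant depending on $j$ and on the lower bound for $k/n$. This tends to $0$ for every $j\geq5$. By Janson's theorem \cite{janson}, a sequence of normalized random variables tends to the standard normal distribution if, for every sufficiently large fixed $j$, its $j$-th cumulant tends to $0$. So $W$ is asymptotically normal.

Now suppose that $k=o(n)$. By Claim \ref{claim} and $\Var W\sim\Var W^\circ$, the variable $W$ is asymptotically normal if and only if $W^\circ$ is. For a uniformly random cell, $a'(u)$ has mean at most $\sqrt{A/n}$ and variance between $A/(4n)$ and $A/n$.

If $k$ is bounded along a subsequence, then $X^{\circ*}\geq-2\sqrt k$ is not asymptotically normal. The first condition in \eqref{lind} also fails, because the cells with $a'(u)^2\leq\varepsilon kA/n$ contribute at most $\varepsilon kA$ to $A$.

If $k\to\infty$, that condition is equivalent to Lindeberg's condition for the sum $X^\circ$. By the Lindeberg--Feller theorem \cite{feller}, it is therefore equivalent to asymptotic normality of $X^\circ$. The same holds for $Y^\circ$. Finally, $\Var W^\circ\geq(\alpha^2\Var X^\circ+\beta^2\Var Y^\circ)/8$. So Lindeberg's condition for $X^\circ$ and $Y^\circ$ implies it for $W^\circ$, and $W^\circ$ is asymptotically normal.
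\end{proof}

\section{Discussion}
The cumulant bound also gives a rate of convergence. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}
For real $\alpha,\beta$ with $\sigma^2=\Var W>0$,
\[
\sup_y\big|\Pr(W^*\leq y)-\Phi(y)\big|\leq\frac{CkV\Delta}{n\sigma^3}.
\]
In particular, the error is at most $C(\mu_1-1)/\sqrt{\Var X}$ for $X$ and at most $C(\ell-1)/\sqrt{\Var Y}$ for $Y$.
\end{corollary}
\begin{proof}
The case $j=2$ of \eqref{cumulants} shows that $kV/(n\sigma^2)$ is bounded below. So \eqref{cumulants} gives $|\kappa_j(W^*)|\leq j!\,h^{j-2}$ for $j\geq3$, with $h=CkV\Delta/(n\sigma^3)$. Such a bound implies that the Kolmogorov distance is $O(h)$ \cite[Corollary 2.1]{saulis}; see also \cite{doring}. The last assertion follows from Lemma \ref{lower}, after enlarging $C$ to cover small $n$.
\end{proof}

For $\mu=(n)$ we have $A\sim n^3/3$, and the first condition in \eqref{lind} reduces to $k\to\infty$. This is the normality criterion of \cite{billey}, and for words it is that of \cite{canfield}. For fixed $k$, Theorem \ref{sparse} gives a sum of $k$ independent uniform variables, which is the Irwin--Hall limit found in \cite{billey}.

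For general $\mu$, the limiting correlation can be read off from Theorem \ref{cov}:
\[
\Cov(X,Y)=-\psi\sum_ua(u)l(u)+\gamma n\Cov\big(a'(u),l'(u)\big)+O\big(k\sqrt{AL}/n^2\big),
\]
where the covariance on the right is for a uniformly random cell. That covariance is never positive, since the rows of $\mu$ get shorter going up. So by Lemmas \ref{char} and \ref{lower}, every limit of the correlation coefficient lies in $[-1,0]$. Replacing the sums by integrals gives two examples.

\begin{corollary}
Let $k\to\infty$. If $\mu$ is a rectangle with both sides tending to infinity, or a staircase, then $(X,Y)$ is asymptotically jointly normal. Its correlation coefficient is
\[
-\frac{3\psi}{4\psi+\gamma}+o(1)\qquad\text{or}\qquad-\frac{6\psi+\gamma}{6\psi+2\gamma}+o(1),
\]
respectively.
\end{corollary}

Consider fillings in which a fixed number $m\geq2$ of letters occur in fixed positive proportions $y_1,\dots,y_m$. This is the regime studied by Thiel for words. Then
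\[
\psi\to s_{22}(y_1,\dots,y_m),\qquad\gamma\to\sum_iy_i^3-\Big(\sum_iy_i^2\Big)^2 .
\]
The limit of $\gamma$ vanishes when all proportions are equal. Also $\gamma\to0$ and $\psi\to1/12$ when $\Lambda$ is a single partition whose rows and columns have length $o(n)$. In both cases the correlation tends to $-3/4$ on rectangles and to $-1$ on staircases. On staircases the total degree $X+Y$ then fluctuates on a smaller scale than $X$ or $Y$. By Theorem \ref{main} it is asymptotically normal on that scale as well.

In Thiel's theorem, by contrast, equal proportions give independence. His pair of statistics is not a special case of ours: its limiting correlation depends on the order of the letters, so its generating function is not symmetric.

We have not proved a local limit theorem, which would give asymptotics for the individual coefficients of $\tilde K_{\lambda\mu}(q,t)$. That would require decay estimates on the whole torus $|q|=|t|=1$, and Lemma \ref{torus} does not provide them.

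\end{document}
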